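# Perfect secrecy in network coding requires long packets

Claude

*Autonomous unpublished manuscript*

**Abstract.** A multicast network with min-cut $n$ can carry $n-\mu$ symbols in perfect secrecy against a wiretapper who reads any $\mu$ edges. The known general constructions use exponentially large alphabets, and it has been open whether this is necessary. We give an explicit network with $O(n^2)$ edges on which one-bit packets suffice without secrecy, while every capacity-achieving secure linear code, scalar or vector, needs packets of $\Omega(\mu/\log\mu)$ bits. For $n=\Theta(\mu)$ this is tight up to the factor $\log\mu$. We also determine, up to logarithmic factors, the rate lost over a smaller field. For arbitrary nonlinear codes we prove an alphabet lower bound of $|E|^{\Omega(\sqrt\mu)}$.

## 1. Introduction

### The model

We use the model of Cai and Yeung [CY]. A network is a directed acyclic graph with edge set $E$, one source, and a set $T$ of receivers, each with min-cut $n$ from the source. Each edge carries one symbol from an alphabet $A$ of size $q\ge2$, that is, a packet of $\log q$ bits. Logarithms are to base 2.

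The source encodes a uniform message $S$ using private randomness. All other nodes are deterministic. A code is **secure** if every receiver recovers $S$ without error and the symbols on any $\mu$ edges are independent of $S$. Its **rate** is $H(S)/\log q$. The largest possible rate is $n-\mu$.

A code is **additive** if the alphabet, message space and key space are finite abelian groups, the source's key is uniform and independent of $S$, and all encoding maps are homomorphisms. This includes scalar-linear codes, vector-linear codes, and linear codes over rings and modules.

### Previous results

Cai and Yeung achieve rate $n-\mu$ over fields of size about $\binom{|E|}{\mu}$. El Rouayheb and Soljanin [ES] design the network code jointly with a coset code and need $q>\binom{|E|-1}{\mu-1}+|T|$. Guang and Yeung [GY] refine the count of wiretap sets using the topology. Silva and Kschischang [SK] make any feasible linear network code secure at rate $n-\mu$ by using packets $n$ times longer. Feldman, Malkin, Servedio and Stein [FMSS] achieve the smaller rate $n-(1+\epsilon)\mu$ with $q=|E|^{O(1/\epsilon)}$.

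The known superpolynomial lower bounds restrict the designer. The one in [FMSS] concerns a prescribed network code with a scalar-linear outer code. The one in [SK] concerns outer codes that must work for all network codes at once.

In the problem as posed, the designer knows the network and chooses every local map. For this problem the published lower bounds we know of are polynomial in the network size, such as the bound of order $\sqrt{|T|}$ in [ES]. Whether small alphabets suffice at capacity is raised as an open problem in [ESS] and [GY].

### New results

Section 2 defines explicit networks $\mathcal N(n,m)$ with min-cut $n$ and $O(m^2n^2)$ edges. Write $\mathcal N_n=\mathcal N(n,1)$. Without secrecy, $\mathcal N_n$ supports rate $n$ over every field, including $\mathbb F_2$. Below, $c>0$ is an absolute constant and
$$\Lambda(q)=\log(2q)\cdot\log\log(2q).$$

**Theorem 1 (packet length at capacity).** For $2\le\mu<n$, every additive secure code of rate $n-\mu$ on $\mathcal N_n$ satisfies
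$$\log q\ \ge\ c\,\frac{\mu}{\log\mu}.$$

By [SK], packets of $n$ bits suffice on $\mathcal N_n$. So for $n=\Theta(\mu)$, the optimal packet length of a linear code lies between $\Omega(n/\log n)$ and $n$. Knowledge of the topology, joint design and vector coding together save at most a logarithmic factor over the universal construction.

**Theorem 2 (rate over a given field).** Let $1\le\mu<n$. Consider a secure code on $\mathcal N_n$ whose intermediate nodes are scalar-linear over $\mathbb F_q$. The source encoder and the decoders may be arbitrary. Its rate is at most
$$\max\Big\{0,\ n-\mu-\Big\lfloor \frac{c\,\mu}{\Lambda(q)}\Big\rfloor\Big\}.$$

The usual greedy choice of a coset code loses at most $\lceil\mu\log|E|/\log q\rceil$ symbols (compare [FMSS]). Theorem 2 shows that this tradeoff is optimal up to a factor $O(\log n\,\log\log 2q)$ and rounding. Over any fixed field, the min-cut must exceed $\mu$ by $\Omega(\mu)$ before even one bit can be sent securely.

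**Theorem 3 (arbitrary codes).** Let $d\ge2$, $d(2d-1)\le\mu$ and $n\ge\mu+d$. Every secure code of rate $n-\mu$ on $\mathcal N(n,m)$, linear or not, satisfies
$$q>(m+1)^{d-1}.$$

Taking $d=\lfloor\sqrt{\mu/2}\rfloor$ and $m\ge n$ gives $q\ge|E|^{\Omega(\sqrt\mu)}$. Thus no class of codes achieves the secrecy capacity of all networks over alphabets of polynomial size.

### Method and credit

From any additive code on $\mathcal N_n$ we build a graph in which a suitable cycle yields a successful wiretap. Zero-sum cycles were used for field-size bounds by Kane, Lovett and Rao [KLR]. There the variables sit on the edges of a dense graph, so the exponent is the square root of the number of variables. Here the dense graph consists of coding nodes, which add nothing to the min-cut. This makes a near-linear exponent possible.

The cycle we need must have distinctly coloured vertices and obey a local turning restriction. We find it by extending the rainbow-cycle method of Alon, Bucić, Sauermann, Zakharov and Zamir [ABSZZ]; see also [Tom] and the short proof in [Lin]. The passage to an expander, and the idea of either adding or removing a colour, come from that line of work.

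Theorem 3 uses an operator version of a second-moment argument that Gopi, Guruswami and Yekhanin [GGY] gave for linear storage codes. All three lower bounds are proved in full below.

## 2. The network

A **signal** is an edge that ends at its own relay node. Every node that uses the signal receives an edge from that relay. The network $\mathcal N(n,m)$ has three kinds of signals.

- **Source signals** $x_1,\dots,x_n$. These are the only edges leaving the source.
- **Links.** For each pair $\{i,j\}\subseteq[n]$ there are $m$ coding nodes with inputs $x_i,x_j$. Each has one output signal. These signals are $z_{ij}^1,\dots,z_{ij}^m$.
- **Block signals.** Fix $\lfloor n/16\rfloor$ disjoint blocks $B\subseteq[n]$ of size 16. Each block has a coding node with inputs $(x_i)_{i\in B}$ and one output signal $p_B$.

For $i<j$, also write $z_{ij}^{m+1}=x_i$ and $z_{ij}^{m+2}=x_j$. Partition the pairs $\{i,j\}$ into $n$ matchings according to $i+j \bmod n$. There are two kinds of receivers, each receiving $n$ signals.

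- For each matching and each $1\le\alpha<\beta\le m+2$, one receiver gets $z_{ij}^\alpha,z_{ij}^\beta$ for every pair in the matching, and $x_i$ for every unmatched $i$.
- For each $a\in[16]$, one receiver gets $x_1,\dots,x_n$, except that the $a$-th variable of every block $B$ is replaced by $p_B$.

There are $O(m^2n^2)$ edges. Each receiver has $n$ edge-disjoint paths from the source, one through each $x_i$. For $m=1$ we write $z_{ij}=z_{ij}^1$. In that case, letting every coding node add its inputs delivers $(x_1,\dots,x_n)$ to all receivers over any field.

We may assume that relays simply forward their input. Any map applied by a relay can be moved to the next node. Afterwards every edge carries a copy of a signal of the original code, so security is preserved, as are additivity and linearity. We regard signals as functions of the source word $X\in A^n$.

**Lemma 4.** Every secure code of rate $k=n-\mu\ge1$ on $\mathcal N(n,m)$ has the following properties.

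1. $X$ is uniform on $A^n$.
2. For $\alpha\ne\beta$, the map $(x_i,x_j)\mapsto(z_{ij}^\alpha,z_{ij}^\beta)$ is a bijection. Each $p_B$ is a bijective function of any one input when the others are fixed.
3. Let $C$ be the set of source words for a fixed message. Any $\mu$ jointly uniform signals map $C$ bijectively onto $A^\mu$.

*Proof.* Let $Y\in A^n$ be the input of a receiver, and let $W$ be any $\mu$ of its coordinates. Then
$$k\log q=H(S\mid Y_W)\le H(Y_{[n]\setminus W}\mid Y_W)\le k\log q.$$
So $Y_{[n]\setminus W}$ is uniform and independent of $Y_W$. Since $k\ge1$ and $W$ is arbitrary, each coordinate of $Y$ is uniform and independent of all the others. Hence $Y$ is uniform.

One receiver sees $X$ itself, which gives (1). Each receiver's map $X\mapsto Y$ is onto, hence bijective. It is a product of maps on disjoint groups of coordinates, so each factor is bijective. This gives (2).

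Finally, $X$ determines $S$. Hence $|C|=q^\mu$, and given the message, $X$ is uniform on $C$. By secrecy, $\mu$ jointly uniform signals remain uniform given the message. This gives (3). ∎

## 3. From cycles to wiretaps

Put $w=16$. A **ported graph with $h$ colours** is a finite multigraph with the following structure.

- Each vertex has one of $h$ colours, and adjacent vertices have different colours.
- Each vertex has $w$ ports, and each incident edge uses one of them.
- Each vertex has at most $w^2$ edges to any one colour class, and at most $wh$ edges at any one port.

A path or cycle is **good** if its vertices have distinct colours and, at each vertex where two of its edges meet, they use different ports. Cycles formed by two parallel edges are allowed.

**Lemma 5 (cycle lemma).** There is an absolute constant $K$ with the following property. If $N\ge4$ and $h\ge K\log N\log\log N$, then every ported graph with $h$ colours, at most $N$ vertices and average degree at least $8wh$ contains a good cycle.

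We prove this in Section 5. Fix an absolute constant $K_1$ so large that
$$h=h(q):=\lceil K_1\Lambda(q)\rceil$$
satisfies $h\ge3$ and $h\ge K\log(hq^2)\log\log(hq^2)$ for all $q\ge2$. This is possible because the last expression is $O(K\log^2K_1)\,\Lambda(q)$.

Suppose the coding nodes apply homomorphisms. Each link or block signal is then a sum of endomorphisms of $A$, one applied to each input. Call the signal **regular** if all of these are automorphisms.

**Proposition 6.** In $\mathcal N_n$, let $I$ be a union of $h=h(q)$ blocks. Suppose their block signals are regular, and at least $3/4$ of the links between different blocks of $I$ are regular. Let $\sigma:A^I\to Q$ be a homomorphism to an abelian group of order at most $q$.

Then there is a set of $|I|-1$ signals, depending only on the coordinates in $I$, whose common kernel in $A^I$ has exactly $q$ elements and contains a nonzero element of $\ker\sigma$.

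*Proof.* Write $p_B(x)=\sum_{i\in B}\theta_i x_i$. For $\rho\in A$, let $[\rho]_i\in A^I$ have $\theta_i^{-1}\rho$ in coordinate $i$ and zero elsewhere.

Define a graph whose vertices are the triples $(B,\rho,\tau)$, where $B$ is a block of $I$, $\rho\in A\setminus\{0\}$ and $\tau\in Q$. The colour of this vertex is $B$, and its ports are the indices in $B$.

For each regular link $z_{ij}$ with $i\in B$, $j\in B'$ and $B\neq B'$, join port $i$ of $(B,\rho,\tau)$ to port $j$ of $(B',\rho',\tau')$ whenever
$$v=[\rho']_j-[\rho]_i\quad\text{satisfies}\quad z_{ij}(v)=0,\qquad \sigma(v)=\tau'-\tau. \tag{1}$$
Exchanging the two endpoints negates $v$, so this defines an undirected edge.

By regularity, each such link contributes a perfect matching between the two colour classes. The graph is therefore a ported graph. It has at most $hq^2$ vertices and average degree at least $\frac34w^2(h-1)\ge8wh$.

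Lemma 5 gives a good cycle $(B_t,\rho_t,\tau_t)_{t=1}^\ell$. Say it enters its $t$-th vertex by port $j_t$ and leaves by port $i_t$. Since the cycle is good, these $2\ell$ indices are distinct. Put
$$y=\sum_{t=1}^\ell\big([\rho_t]_{j_t}-[\rho_t]_{i_t}\big)\ne0.$$
This is the sum of the vectors $v$ in (1) around the cycle, so $\sigma(y)=0$.

Now take the following $|I|-1$ signals:

- $x_i$ for each of the $|I|-2\ell$ indices of $I$ not used by the cycle;
- $p_{B_t}$ for $1\le t\le\ell$;
- $z_{i_tj_{t+1}}$ for $1\le t<\ell$.

They all vanish at $y$. In their common kernel, the coordinate $x_{j_1}$ is free. By regularity it determines $x_{i_1},x_{j_2},x_{i_2},\dots,x_{i_\ell}$ in turn. So the kernel has exactly $q$ elements. ∎

## 4. Proofs of Theorems 1 and 2

### Proof of Theorem 1

Suppose $16h(q)\le\mu+1$. Choose a union $I$ of $h(q)$ blocks and a set $J$ with $I\subseteq J\subseteq[n]$ and $|J|=\mu+1$. By Lemma 4(2), all links and block signals are regular.

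Let $C$ be the subgroup of source words for the zero message, and let $D$ be its projection to $A^J$. Lemma 4(3), applied to $\mu$ source signals in $J$, gives $|D|=q^\mu$. Thus $A^J/D$ has order $q$.

Apply Proposition 6 to the composite map $\sigma:A^I\hookrightarrow A^J\to A^J/D$. To the resulting signals add $x_j$ for all $j\in J\setminus I$. We obtain $\mu$ signals whose common kernel in $A^J$ has $q$ elements. They map $A^J$ onto $A^\mu$, so they are jointly uniform.

These signals vanish on a nonzero element of $D$, and hence on a nonzero element of $C$. This contradicts Lemma 4(3).

Therefore $16h(q)>\mu+1$, so $\Lambda(q)=\Omega(\mu)$. Either $\log 2q\ge\mu$, or $\log\log2q\le\log\mu$ and $\log 2q=\Omega(\mu/\log\mu)$. The theorem follows in both cases, since $\log q\ge\frac12\log 2q$. ∎

### Proof of Theorem 2

Let $h=h(q)$ and
$$\Delta=\min\Big\{n-\mu,\ \Big\lfloor\frac{\mu}{256h}\Big\rfloor\Big\}.$$
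It suffices to show that the rate is at most $n-\mu-\Delta$. Suppose it is larger.

**Most signals are regular.** If a receiver's signals have rank $r$ as linear forms, then $r$ of them determine $S$. Any $\min(r,\mu)$ of these are independent of $S$, so the rate is at most $\max(0,r-\mu)$. Hence every receiver has rank greater than $n-\Delta$. In particular $\Delta\ge1$, and $n\ge256h\Delta\ge768\Delta$.

Consider the receiver that gets $(z_{ij},x_i)$ for all pairs $i<j$ in a matching. Its rank deficiency is the number of these links with zero coefficient on $x_j$. The same holds with $x_i$ and $x_j$ exchanged. Summing over the matchings, at most $2n\Delta$ links are irregular. Similarly, the second kind of receiver shows that at most $16\Delta$ block signals are irregular.

**Choosing $\Delta$ disjoint sets.** We successively choose disjoint sets $I_1,\dots,I_\Delta$ that satisfy the hypotheses of Proposition 6. At each stage, the number $b$ of unused blocks with regular block signal satisfies
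$$b\ge\lfloor n/16\rfloor-16\Delta-h\Delta\ge \frac n{17}-\frac n{48}-\frac n{256}\ge\frac n{32}\ge h.$$
There are $256\binom b2\ge n^2/16$ links between these blocks. The fraction that are irregular is at most $32\Delta/n\le1/4$. By averaging, some $h$ of the blocks have at most this fraction of irregular links between them. Their union is the next set.

Choose $J\subseteq[n]$ of size $\mu+\Delta$ containing all the $I_t$.

**Every linear form on $X_J$ can be wiretapped.** Let $\sigma$ be any linear form on $\mathbb F_q^J$. Apply Proposition 6 to its restriction to each $\mathbb F_q^{I_t}$. Each resulting kernel is a line containing a nonzero vector of $\ker\sigma$, so it lies in $\ker\sigma$.

Take all the resulting signals, together with $x_j$ for $j\in J\setminus\bigcup_t I_t$. These are $|J|-\Delta=\mu$ signals, and their common kernel lies in $\ker\sigma$. So $\sigma$ is a linear combination of them. By secrecy, $\sigma(X_J)$ is independent of $S$.

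Every additive character of $\mathbb F_q^J$ factors through a linear form. By Fourier inversion, $X_J$ itself is independent of $S$. Since $X$ determines $S$,
$$H(S)=H(S\mid X_J)\le(n-\mu-\Delta)\log q,$$
a contradiction. ∎

## 5. Proof of the cycle lemma

Put $\kappa=h/\log N$, so that $\kappa\ge K\log\log N\ge K$. We take $K$ sufficiently large throughout. The plan is to grow two families of good paths from one vertex, using disjoint sets of colours, until they must meet through different ports.

### Step 1. Passing to an expander

Write $d(U)$ for the average degree of the subgraph induced on $U$. Choose a nonempty vertex set $V$ maximizing $d(V)-2w\kappa\log|V|$. From now on we work in the subgraph induced on $V$. Let $\nu=|V|$.

Comparison with the whole graph gives $d(V)\ge8wh-2w\kappa\log N=6wh$. For nonempty $U\subseteq V$, maximality gives
$$d(U)\le d(V)-2w\kappa\log(\nu/|U|).$$
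In particular, deleting a vertex does not raise the average degree. So every degree is at least $d(V)/2\ge3wh$.

We also have $2e(U,V\setminus U)=\nu\, d(V)-|U|\,d(U)-|V\setminus U|\,d(V\setminus U)$, where $e$ counts edges between two sets. Hence
$$e(U,V\setminus U)\ge w\kappa|U|\log(\nu/|U|). \tag{2}$$

### Step 2. Expansion that respects ports

A **marking** $P$ assigns a set $P(v)$ of ports to each vertex $v$. Put $r(v)=\min\{2,|P(v)|\}$, and call $R=\sum_v r(v)$ the **weight** of $P$.

An oriented edge from port $a$ of $u$ to port $b$ of $v$ is **open** if
$$P(u)\not\subseteq\{a\},\qquad b\notin P(v),\qquad r(v)<2.$$

**Claim A.** If $0<R\le\nu$, the number $O$ of open oriented edges is at least $\frac15\kappa R\log(2\nu/R)$.

*Proof.* Let $U_i=\{v:r(v)=i\}$. Consider the pairs $(u,e)$ where $u\in U_1$ and $e$ is an edge at an unmarked port of $u$. There are at least $2wh|U_1|$ such pairs.

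Let $e$ have its other end at port $b$ of $v$. Discard the pair if $P(v)=\{b\}$. This discards at most $wh|U_1|$ pairs. For each remaining pair there are two cases.

- If $P(v)=\varnothing$, then $e$ is open from $u$ to $v$.
- Otherwise $P(v)\not\subseteq\{b\}$, and $e$ is open from $v$ to $u$.

If both $(u,e)$ and $(v,e)$ remain, they give opposite orientations of $e$. Hence
$$O\ge wh|U_1|. \tag{3}$$

Every edge from $U_2$ to $U_0$ is open. By (3), at most $w^2h|U_1|\le wO$ edges join $U_2$ to $U_1$. Therefore
$$e(U_2,V\setminus U_2)\le(w+1)O. \tag{4}$$

If $|U_1|\ge R/2$, then (3) gives $O\ge8\kappa R\log N$, which suffices. Otherwise $R/4\le|U_2|\le R/2$. Then (2) and (4) give $O\ge\frac4{17}\kappa R\log(2\nu/R)$. ∎

### Step 3. Reachability and a potential function

Fix a root vertex $x$. At least two of its ports have $h$ or more edges, since otherwise its degree would be below $2wh$. Fix one such port for Steps 3 and 4.

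For a set $Z$ of colours, a **$Z$-path** is a good path of positive length that leaves $x$ by the fixed port and whose interior vertices have colours in $Z$. Let $P_Z(v)$ be the set of ports by which $Z$-paths ending at $v$ enter it. Define
$$r_Z(v)=\min\{2,|P_Z(v)|\},\qquad u_\gamma(Z)=\sum_{v\text{ of colour }\gamma}r_Z(v).$$
Call $Z$ **complete** if $\sum_v r_Z(v)>\nu$.

Let $\varepsilon=1/(4w^3)$. For $s=1,2,4,\dots$, put
$$G_s(Z)=\sum_\gamma\min\{u_\gamma(Z),s\},\qquad F_s(Z)=\min\Big\{1,\frac{G_s(Z)}{\varepsilon hs}\Big\}.$$
All these quantities are nondecreasing in $Z$. The edges at the fixed port reach at least $h/w^2$ colours, so $F_1(Z)=1$ for every $Z$.

Call $s$ **relevant** if $\varepsilon hs<4\nu$. Define
$$\lambda_s=\log\frac{8\nu}{\varepsilon hs},\qquad \Psi(Z)=\sum_{s\text{ relevant}}\frac{F_s(Z)}{\lambda_s}.$$
For relevant $s$ we have $1<\lambda_s\le\log N$, using $h\ge8/\varepsilon$. Successive values of $\lambda_s$ differ by 1. Comparison with the harmonic series gives
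$$0\le\Psi\le2\log\log N. \tag{5}$$

For a function $F$ on colour sets, write $\partial_\gamma F(Z)=F(Z\cup\{\gamma\})-F(Z\setminus\{\gamma\})$.

**Claim B.** Put $c_0=\varepsilon/(160w^4)$. If $Z$ is incomplete and $|Z|+1\le h/w$, then
$$\sum_\gamma\partial_\gamma\Psi(Z)\ge c_0\kappa.$$

*Proof.* Let $s$ be the least power of two with $F_s(Z)\le1/2$. Then $s\ge2$ and $F_{s/2}(Z)>1/2$, so
$$\varepsilon hs/4<G_s(Z)\le\varepsilon hs/2. \tag{6}$$
Since $Z$ is incomplete, $G_s(Z)\le\nu$, and so $s$ is relevant. Write $\lambda=\lambda_s$. It suffices to prove
$$\sum_\gamma\partial_\gamma F_s(Z)\ge c_0\kappa\lambda. \tag{7}$$

Call a colour $\gamma$ **heavy** if $u_\gamma(Z)>s/2$. Call it **light** if it is neither heavy nor the colour of $x$.

*Each heavy colour contributes at least $1/2$.* Let $\gamma$ be heavy. Choose a set $Y$ of $\lceil s/4\rceil$ vertices of colour $\gamma$ that are ends of $Z$-paths, and fix one such path for each.

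At a vertex of $Y$, at most $wh$ edges use the port by which its path enters. At most $w^2(|Z|+1)\le wh$ edges lead to a colour in $Z$ or to the colour of $x$. So at least $wh$ edges extend the path to a $(Z\cup\{\gamma\})$-path.

These extensions have at least $h|Y|/w$ distinct ends, and at most $w^2|Y|\le w^2s$ of the ends have any one colour. Hence
$$G_s(Z\cup\{\gamma\})\ge h|Y|/w^3\ge\varepsilon hs.$$
Thus $F_s(Z\cup\{\gamma\})=1$ and $\partial_\gamma F_s(Z)\ge1/2$.

Let $\beta$ be the number of colours that are not light. If $\beta\ge\varepsilon\kappa\lambda/8$, then for large $K$ at least $\varepsilon\kappa\lambda/16$ colours are heavy, and (7) follows. So assume
$$\beta<\varepsilon\kappa\lambda/8\le\varepsilon h/8. \tag{8}$$

*Many open edges join light colours.* Let $P$ equal $P_Z$ on vertices of light colours and be empty elsewhere. Its weight $R$ lies between $G_s(Z)-\beta s$ and $G_s(Z)$. By (6) and (8),
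$$\varepsilon hs/8\le R\le\min\{\nu,\varepsilon hs/2\}.$$
Thus $\log(2\nu/R)\ge\max\{1,\lambda-1\}\ge\lambda/2$. Claim A gives at least $\kappa\lambda R/10$ open edges.

Each open edge starts at one of at most $R$ marked vertices. So at most $w^2\beta R\le\kappa\lambda R/20$ of them end in a colour that is not light. At least $\kappa\lambda R/20$ open edges therefore have both ends in light colours.

*Charging these edges.* Take such an edge, from port $a$ of $u$ to port $b$ of $v$. Let $u$ have colour $\gamma$ and $v$ have colour $\delta$.

- Suppose $P_{Z\setminus\{\delta\}}(u)\not\subseteq\{a\}$. Then a path to $u$ extends along the edge, so $r_{Z\cup\{\gamma\}}(v)>r_Z(v)$. Charge the edge to the pair $(\gamma,v)$. Necessarily $\gamma\notin Z$.
- Otherwise $P_{Z\setminus\{\delta\}}(u)$ has at most one element and is a proper subset of $P_Z(u)$. So $r_{Z\setminus\{\delta\}}(u)<r_Z(u)$. Charge the edge to the pair $(\delta,u)$. Necessarily $\delta\in Z$.

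An edge charged to a pair $(\gamma,v)$ joins $v$ to colour $\gamma$, and its orientation is determined by whether $\gamma\in Z$. So each pair receives at most $w^2$ charges. Let $p_\gamma$ be the number of charged pairs with first entry $\gamma$. Then
$$\sum_\gamma p_\gamma\ge\frac{\kappa\lambda R}{20w^2}\ge\frac{\varepsilon\kappa\lambda hs}{160w^2}. \tag{9}$$

We now show that for every $\gamma$,
$$\partial_\gamma F_s(Z)\ge\frac{p_\gamma}{w^2hs}. \tag{10}$$
We may assume $p_\gamma>0$, so that $\gamma$ is light.

If $\gamma\in Z$, removing it lowers $G_s$ by at least $p_\gamma$, because light classes are below the cap $s$. Since $F_s(Z)\le1/2$, this lowers $F_s$ by at least $p_\gamma/(\varepsilon hs)$, which gives (10).

If $\gamma\notin Z$, its charged vertices are neighbours of the at most $s/2$ marked vertices of colour $\gamma$. So any one colour class contains $p\le w^2s/2$ of them, and $p_\gamma\le w^2hs/2$. When $\gamma$ is added, a light class containing $p$ of them raises $G_s$ by at least $\min\{p,s/2\}\ge p/w^2$. Therefore
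$$\partial_\gamma F_s(Z)\ge\min\Big\{\frac12,\frac{p_\gamma}{w^2\varepsilon hs}\Big\}\ge\frac{p_\gamma}{w^2hs}.$$

This proves (10). Together, (9) and (10) give (7). ∎

### Step 4. A random set of colours is usually complete

Order the colours uniformly at random, and let $Z_t$ consist of the first $t$. Put $\psi_t=\mathbb E\,\Psi(Z_t)$ and $t_0=\lfloor h/w\rfloor-1$. By symmetry,
$$\mathbb E\sum_\gamma\partial_\gamma\Psi(Z_t)=(h-t)(\psi_{t+1}-\psi_t)+t(\psi_t-\psi_{t-1}),$$
where the last term is absent for $t=0$. The sequence $\psi_t$ is nondecreasing. So by (5), the sum of these expressions over $0\le t\le t_0$ is at most $4h\log\log N$.

If $Z_{t_0}$ is incomplete, then so is every earlier $Z_t$. Claim B and $t_0+1\ge h/(2w)$ now give
$$\Pr[Z_{t_0}\text{ is incomplete}]\cdot\frac h{2w}\cdot c_0\kappa\le4h\log\log N.$$
The probability is therefore at most $8w/(c_0K)$, which is less than $1/2$ for large $K$.

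### Step 5. Closing the cycle

Take two ports of $x$ that each have at least $h$ edges. Choose a uniformly random pair of disjoint colour sets $Z,Z'$ of size $t_0$. By Step 4, with positive probability $Z$ is complete for the first port and $Z'$ is complete for the second.

The two markings then have total weight greater than $2\nu$. So some vertex $v$ has at least one marked port in one marking and at least two in the other. Choose a $Z$-path and a $Z'$-path that enter $v$ by different ports.

These paths also leave $x$ by different ports. Their interior colours are disjoint, and neither interior contains the colour of $x$ or of $v$. Their union is a good cycle. ∎

## 6. Proof of Theorem 3

Choose $J\subseteq[n]$ with $|J|=\mu+d\ge2d^2$, and disjoint subsets $I_1,\dots,I_{2d}\subseteq J$ of size $d$. Let $D\subseteq A^J$ be the projection of the source words for one fixed message. By Lemma 4(3), $|D|=q^\mu$, and any $\mu$ coordinates determine a word of $D$.

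**Lines.** Fix a centre $i\in I_t$. A **selection** $a$ chooses, for each $j\in I_t\setminus\{i\}$, one of the $m+1$ signals $z_{ij}^1,\dots,z_{ij}^m,x_j$. There are $M=(m+1)^{d-1}$ selections.

An **$a$-line** is an equivalence class of words in $A^J$ that agree outside $I_t$ and on the selected signals. Lemma 4(2) gives two facts.

- For any prescribed values of the selected signals and of the coordinates outside $I_t$, there is exactly one word for each value of $x_i$. So every line has $q$ points.
- If $a\ne a'$, two different signals on some pair $\{i,j\}$ together determine $x_i$. So an $a$-line and an $a'$-line share at most one point.

Work with real functions on $A^J$ and the standard inner product. Let $E_{t,a}$ be the orthogonal projection that averages over $a$-lines. Put $L_t=\sum_aE_{t,a}$, and let $P_t$ be the orthogonal projection onto the range of $L_t$. Operators with different indices $t$ act on different tensor factors, so they commute. Let $f=1_D/\sqrt{|D|}$, a unit vector.

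**A lower bound from second moments.** The operators $E_{t,a}$ and $E_{t,a}E_{t,a'}$ have nonzero entries only between words that agree outside $I_t$. Two words of $D$ that agree on those $\mu$ coordinates are equal. So only diagonal entries contribute to their quadratic forms at $f$.

The diagonal entries of $E_{t,a}$ are $1/q$. For $a\ne a'$, those of $E_{t,a}E_{t,a'}$ are $1/q^2$. Thus
$$\langle f,L_tf\rangle=\frac Mq,\qquad \|L_tf\|^2=\frac Mq+\frac{M(M-1)}{q^2}.$$
Since $\langle f,L_tf\rangle=\langle P_tf,L_tf\rangle$, the Cauchy–Schwarz inequality gives
$$\|P_tf\|^2\ge\frac{M}{M+q-1}. \tag{11}$$

**An upper bound from secrecy.** Write $f=\bar f+f_0$, where $\bar f$ is constant and $f_0$ has mean zero. Then $\|\bar f\|^2=q^{-d}$.

Choose any $d$ of the sets $I_t$ and one selection in each. Take the selected signals together with all coordinates of $J$ outside these sets. Their number is $d(d-1)+(\mu+d-d^2)=\mu$. Each tuple of values has exactly $q^d$ preimages in $A^J$, so these signals are jointly uniform. By Lemma 4(3), each fibre contains exactly one word of $D$.

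The product of the $d$ corresponding operators $E_{t,a}$ averages over these fibres. It therefore sends $f$ to $\bar f$ and annihilates $f_0$. Summing over selections, the product of any $d$ distinct operators $L_t$ annihilates $f_0$.

Diagonalize the $L_t$ simultaneously. It follows that $f_0$ lies in the span of the joint eigenvectors on which at most $d-1$ of the $P_t$ equal 1. Constant functions are fixed by every $P_t$. Hence
$$\sum_{t=1}^{2d}\|P_tf\|^2\le(d-1)(1-q^{-d})+2d\,q^{-d}=d-1+(d+1)q^{-d}\le d.$$
If $q\le M$, then (11) makes the left side greater than $d$. So $q>M=(m+1)^{d-1}$. ∎

## 7. Scope and remaining gaps

We have not optimized the constants, and Theorems 1 and 2 are asymptotic statements. Perfect secrecy matters for Theorem 2: with statistical secrecy and a nonlinear outer code, rates approaching capacity are possible without enlarging the alphabet [CDS]. For additive codes, the leaked mutual information is the logarithm of a subgroup index. So Theorem 1 remains true if leakage of less than one bit is allowed.

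Three gaps remain. We do not know whether the factor $\log\mu$ in Theorem 1 can be removed. For nonlinear codes, the exponent we prove is of order $\sqrt\mu$, not $\mu$. For fixed $\mu$ and $|E|\to\infty$, the optimal exponent of $|E|$ lies between $\Omega(\sqrt\mu)$ and $\mu$, even for linear codes.
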